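\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of a moving bubble]{A short construction of a moving bubble for the energy-critical heat equation in $\mathbb{R}^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harada and Zhang on global solutions of the five-dimensional energy-critical heat equation that carry one moving bubble. The proof covers more exponents and gives sharper remainders. It replaces the gluing system by one decay estimate for the linearized semigroup, one explicit supersolution, and shooting in two real parameters.
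\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

In dimension $n\ge3$, the energy-critical heat equation reads
\[
\partial_t u=\Delta u+|u|^{\frac4{n-2}}u .
\]
Its positive steady states are the translates and rescalings of the Aubin--Talenti bubble
\[
U(x)=[n(n-2)]^{\frac{n-2}{4}}(1+|x|^2)^{-\frac{n-2}{2}},
\]
see \cite{CGS}. Fila and King \cite{FK} studied, by formal asymptotics, radial threshold solutions whose data decay like $|x|^{-\gamma}$. They found that such a solution should consist of a bubble and a solution of the linear heat equation, with the second dictating the scale of the first. Solutions with the predicted rates have been built by the inner--outer gluing method of Cort\'azar--del Pino--Musso \cite{CdPM} and D\'avila--del Pino--Wei \cite{DdPW}. We mention
\begin{itemize}
\item del Pino--Musso--Wei \cite{dPMW} for $n=3$;
\item Wei--Zhang--Zhou \cite{WZZ} for $n=4$;
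\item Li--Wei--Zhang--Zhou \cite{LWZZ} for $n=5$, where the scale is of order $t^{2-\gamma}$ if $\frac32<\gamma<2$.
\end{itemize}
A separate line of work uses modulation and energy estimates to classify the dynamics. See Collot--Merle--Rapha\"el \cite{CMR} and Kim--Merle \cite{KM} for $n\ge7$, Jeong--Kim \cite{JK} for $n=6$, and Kim \cite{Kim} for $n\le5$.

Harada and Zhang \cite{HZ} recently showed that, for $n=5$, a non-radial tail can also move the bubble and even send it to infinity. The purpose of this paper is to prove their theorem in a simpler way. From now on $n=5$, and the equation is
\begin{equation}\label{eq}
\partial_t u=\Delta u+|u|^{\frac43}u \mbox{ \ in \ } \R^5\times(t_0,\infty).
\end{equation}
The bubble is driven by
\begin{equation}\label{Psi}
\Psi(\cdot,t)=\rme^{t\Delta}\big(|x|^{-\gamma_1}+c_\sharp x_1|x|^{-\gamma_2-1}\big).
\end{equation}
We write $e_1=(1,0,0,0,0)$ and
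\[
U_{\lambda,\xi}(x)=\lambda^{-\frac32}U(y),\qquad y=\frac{x-\xi e_1}{\lambda},\qquad U(y)=15^{\frac34}(1+|y|^2)^{-\frac32}.
\]
We denote by $\eta$ a smooth radial function with $0\le\eta\le1$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. The function $Z_0$ is the unstable eigenfunction of $\Delta+\frac73U^{4/3}$. It is radial and smooth, and it decays exponentially.

\begin{theorem}\label{main}
Let $c_\sharp\ne0$ and
\begin{equation}\label{range}
\frac32<\gamma_1<2,\qquad \frac{3\gamma_1+6}{7}<\gamma_2<\frac{7\gamma_1-6}{3},
\end{equation}
and put $\beta=\frac12(7-3\gamma_1-\gamma_2)$. There is $\kappa>0$ such that, for every large $t_0$, equation \eqref{eq} has a classical solution
\begin{equation}\label{form}
u=U_{\lambda,\xi}\,\eta\Big(\frac{x-\xi e_1}{\sqrt t}\Big)+\Psi+h_{\rm error}
\end{equation}
whose initial value is
\begin{equation}\label{data}
u(x,t_0)=\Big[U_{\lambda,\xi}\,\eta\Big(\frac{x-\xi e_1}{\sqrt{t}}\Big)+\Psi+g_0\lambda^{-\frac32}\eta\Big(\frac{2y}{\ln t_0}\Big)Z_0(y)\Big]_{t=t_0},
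\qquad |g_0|\lesssim t_0^{3-2\gamma_1},
\end{equation}
and which has the following properties.
\begin{itemize}
\item[(i)] $u$ is even in each of $x_2,\dots,x_5$.
\item[(ii)] $\lambda,\xi\in C^1([t_0,\infty))$, and with the positive constants $D,E$ of \eqref{DE},
\[
\lambda=D\,[1+O(t^{-\kappa})]\,t^{2-\gamma_1},\qquad
\xi=c_\sharp E\,[1+O(t^{-\kappa})]\begin{cases}\beta^{-1}t^{\beta}&\mbox{if }\beta\ne0,\\ \ln t&\mbox{if }\beta=0.\end{cases}
\]
\item[(iii)] $h_{\rm error}\in C(\R^5\times[t_0,\infty))$ and $|h_{\rm error}|\lesssim t^{-\frac{\gamma_1}2}\big(1+t^{-1}|x|^2\big)^{-\frac43}$.
\end{itemize}
The implicit constants do not depend on $t_0$.
\end{theorem}

The statements of \cite[Corollary 1.1]{HZ} on maximum points carry over to the range \eqref{range}.

\begin{corollary}\label{cor}
For $t\ge t_0$, the functions $u(\cdot,t)$ and $\Psi(\cdot,t)$ attain their maxima. Let $x_u$ and $x_\Psi$ be any maximum points.
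\begin{itemize}
\item[(i)] $|x_u|\lesssim t^{-\frac16(2\gamma_1-3)}|x_\Psi|$.
\item[(ii)] If $\gamma_2<\gamma_1$, then $|x_u-\xi e_1|\le\frac12|\xi|$. If also $3\gamma_1+\gamma_2\le7$, then $|x_u|\to\infty$ as $t\to\infty$.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{HZ}.
\begin{enumerate}
\item Put $\sigma=\frac{\gamma_2-\gamma_1}{2\gamma_1-3}$. The hypothesis $\frac1{11}(3+9\gamma_1)<\gamma_2<\frac13(5\gamma_1-3)$ of \cite{HZ} means $-\frac1{11}<\sigma<\frac13$, while \eqref{range} means $-\frac27<\sigma<\frac23$.
\item In \cite{HZ} the relative errors in (ii) are $O((\ln t_0)^{-\zeta/2})$ and $O((\ln t_0)^{-\zeta/4})$, with $\zeta\in(0,1)$. The bound for $g_0$ has an extra factor $\ln t_0$. The bound in (iii) has an extra factor $\ln t\,(\ln t_0)^6$, and the exponent $-1$ in place of $-\frac43$.
\item By \eqref{ints} below, $D$ and $E$ are the constants $D_{5,\gamma_1,1}$ and $C_{\xi^{[0]}}$ of \cite{HZ}.
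\end{enumerate}
\end{remark}

The proof in \cite{HZ} solves a coupled inner--outer system by Schauder's theorem on truncated domains and then passes to the limit. Its inner problem is expanded in spherical harmonics, and each of three groups of modes requires a second gluing. We work instead with the solution of the Cauchy problem and keep the remainder in one piece. The main point is Proposition \ref{linear}: modulo the kernel and the unstable mode, the linearized semigroup maps $L^2$ to $L^\infty$ with the rate $s^{-5/4}$ of the free heat flow. This rate is integrable at infinity, and the source terms produced by the bubble decay like $|y|^{-3}$, so they lie in $L^2(\R^5)$. Duhamel's formula therefore bounds the remainder with no loss.

The ansatz and the leading-order laws for $\lambda$ and $\xi$ come from \cite{HZ}, which builds on \cite{FK,LWZZ}. Modulation by orthogonality conditions is standard, see \cite{CMR}. So is the topological choice of unstable parameters, see \cite{CMM}. Correcting a modulation parameter by pairing the remainder with a kernel element is also a known device, used for this equation in \cite{KM,Kim,JK}. Barriers for the outer region, and the separation of a freely evolving part of the remainder, are familiar from the gluing method. Proposition \ref{linear} is in the spirit of the expansions of Jensen \cite{J} and Goldberg--Green \cite{GG} for Schr\"odinger groups with a zero eigenvalue, where the slowest term has finite rank. Weighted estimates for the same linearized flow on the whole space appear in Wang--Wei \cite[Appendix A]{WW}. We use none of these results. Apart from textbook facts, our only input is the classical spectral information (S1)--(S2) in Section \ref{sec-setup}.

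The paper is arranged as follows. Section \ref{sec-setup} introduces a two-parameter family of solutions and decomposes them. Section \ref{sec-boot} states the bootstrap assumptions and treats the unstable mode. Section \ref{sec-out} bounds the remainder by a supersolution, and Section \ref{sec-in} improves its $L^\infty$ bound. Section \ref{sec-red} derives the laws for $\lambda$ and $\xi$. Section \ref{sec-end} selects the two parameters and proves the main results. Section \ref{sec-lin}, which can be read on its own, proves Proposition \ref{linear}.

\section*{Notations}

\begin{itemize}
\item $\la x\ra=(1+|x|^2)^{1/2}$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^5)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. A dot denotes $\rmd/\rmd t$.
\item ``Even'' means even in each of the last four coordinates. $X$ is the space of even continuous functions on $\R^5$ that vanish at infinity, with the norm $\|\cdot\|_\infty$.
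\item The constants $C$, $C_i$ and those in $\lesssim$, $\sim$, $O(\cdot)$ depend only on $\gamma_1,\gamma_2,c_\sharp$ and on functions fixed once and for all.
\item Two further constants $1\le B\le K$ are fixed in Section \ref{sec-end}. A subscript $K$, as in $\lesssim_K$, $O_K$ or $C_K$, allows dependence on both. The time $t_0$ is chosen last and is always large in terms of $K$.
\end{itemize}

\section{Approximate solution and modulation}\label{sec-setup}

\subsection{The linearized operator}
Set
\[
V=\tfrac73U^{\frac43}=35\la y\ra^{-4},\qquad L=\Delta+V,\qquad Z_1=\partial_{y_1}U,\qquad Z_6=\tfrac32U+y\cdot\nabla U .
\]
Then $LZ_1=LZ_6=0$, and
\begin{equation}\label{Zdecay}
|Z_1|+\la y\ra|\nabla Z_1|\lesssim\la y\ra^{-4},\qquad |Z_6|+\la y\ra|\nabla Z_6|\lesssim\la y\ra^{-3}.
\end{equation}
The operator $L$ is self-adjoint on $L^2(\R^5)$ with domain $H^2$. We use two classical facts, for which see \cite{BE,DM}.
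\begin{itemize}
\item[(S1)] $L$ has an eigenvalue $\mu>0$ with a positive, radial, smooth eigenfunction $Z_0$, which decays exponentially together with its gradient. Moreover $L\le0$ on the orthogonal complement of $Z_0$. We normalize $\|Z_0\|_2=1$.
\item[(S2)] Every solution of $L\phi=0$ in $\dot H^1(\R^5)$ is a linear combination of $\partial_{y_1}U,\dots,\partial_{y_5}U$ and $Z_6$.
\end{itemize}
The functions $Z_0,Z_1,Z_6$ are pairwise orthogonal in $L^2$. Put $W_0=Z_0$, and fix even functions $W_1,W_6\in C_c^\infty(\{|y|<1\})$ such that
\[
(W_i,Z_j)=\delta_{ij}\quad\mbox{for } i,j\in\{0,1,6\}.
\]
This is possible because $Z_0,Z_1,Z_6$ are even and linearly independent on the unit ball. The projection
\[
\Pi\phi=\phi-\sum_{j\in\{0,1,6\}}(\phi,W_j)Z_j
\]
is bounded on $X$ and on $L^2$, and it annihilates $Z_0,Z_1,Z_6$. The following estimate is proved in Section \ref{sec-lin}.

\begin{proposition}\label{linear}
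For $F\in X\cap L^2$ and $s>0$,
\[
\|\Pi\rme^{sL}F\|_\infty\lesssim\la s\ra^{-\frac54}\big(\|F\|_2+\|F\|_\infty\big).
\]
\end{proposition}

Let $M=\int U^{7/3}$. Since $VZ_1=\partial_{y_1}(U^{7/3})$ and $VZ_6=\frac72U^{7/3}+y\cdot\nabla (U^{7/3})$, integration by parts gives
\begin{equation}\label{ints}
\int VZ_6=-\tfrac32M,\qquad \int VZ_1=0,\qquad \int y_1VZ_1=-M .
\end{equation}

\subsection{Leading terms of $\lambda$ and $\xi$}
We use the abbreviations
\begin{gather*}
m=t^{-\frac{\gamma_1}2},\qquad \eps=t^{\frac32-\gamma_1},\qquad w=\frac{x}{\sqrt t},\\
\sigma=\frac{\gamma_2-\gamma_1}{2\gamma_1-3},\qquad \sigma_-=\min\{\sigma,0\},\qquad \sigma_+=\max\{\sigma,0\},\qquad a=\frac23+\frac73\sigma_- .
\end{gather*}
Here $m$ is the size of $\Psi$ at the origin, and $\eps$ will be the size of $\lambda/\sqrt t$. By \eqref{range} we have $\frac32<\gamma_2<\frac83$ and $-\frac27<\sigma<\frac23$. Hence
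\begin{equation}\label{a}
\sigma_+<a\le\tfrac23+2\sigma_-\le1+\sigma_- .
\end{equation}

By scaling, $\Psi=m\,[\Psi_1(w)+c_\sharp\eps^\sigma\Psi_2(w)]$, where $\Psi_1=\rme^{\Delta}|x|^{-\gamma_1}$ is radial and $\Psi_2=\rme^\Delta(x_1|x|^{-\gamma_2-1})$ is odd in $w_1$ and even in the other coordinates. Splitting the convolution at $|x|=|w|/2$ shows that $\Psi_i$ and its derivatives are $O(\la w\ra^{-\gamma_i})$. Therefore
\begin{equation}\label{Psi-est}
\begin{gathered}
|\nabla^k\Psi|\lesssim m\eps^{\sigma_-}t^{-\frac k2}\la w\ra^{-\frac32}\quad(k=0,1,2),\\
\Psi(0,t)=A_1m,\qquad \nabla\Psi(0,t)=c_\sharp A_2\,t^{-\frac{\gamma_2+1}2}e_1,
\end{gathered}
\end{equation}
with the positive constants
\[
A_1=(4\pi)^{-\frac52}\int\rme^{-\frac{|x|^2}4}|x|^{-\gamma_1}\rmd x,\qquad
A_2=\tfrac12(4\pi)^{-\frac52}\int\rme^{-\frac{|x|^2}4}x_1^2|x|^{-\gamma_2-1}\rmd x .
\]
Define
\begin{equation}\label{DE}
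D=\Big(\frac{3A_1M}{2(2-\gamma_1)\|Z_6\|_2^2}\Big)^2,\qquad E=\frac{A_2MD^{3/2}}{\|Z_1\|_2^2},
\end{equation}
and
\[
\lambda_0(t)=Dt^{2-\gamma_1},\qquad \xi_0(t)=c_\sharp E\begin{cases}\beta^{-1}t^\beta&\mbox{if }\beta\neq0,\\ \ln t&\mbox{if }\beta=0.\end{cases}
\]
Comparing powers of $t$ gives the relations
\begin{equation}\label{scales}
\lambda_0\sim\eps t^{\frac12},\qquad \lambda_0^{\frac12}\sim tm,\qquad \lambda_0^{\frac32}m\sim\eps^2,\qquad tm^{\frac43}=\eps^{\frac23},\qquad t^\beta=\eps^{2+\sigma}t^{\frac12},
\end{equation}
which we use freely. In particular $t^\beta\ln t=o(\lambda_0)$ as $t\to\infty$.

\subsection{A two-parameter family of solutions}
For real $g$ and $|q|\le t_0^\beta$, take the initial value \eqref{data} with
\[
\lambda(t_0)=\lambda_0(t_0),\qquad \xi(t_0)=\xi_0(t_0)+q,\qquad g_0=g\,m(t_0)\lambda_0(t_0)^{\frac32}.
\]
It belongs to $X$. By the standard local theory \cite{QS}, equation \eqref{eq} has a unique maximal solution $u$ that is continuous in time with values in $X$. This solution is classical for $t>t_0$, depends continuously on the initial value, and exists as long as it stays bounded. We decompose it, with no cut-off, as
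\begin{equation}\label{decomp}
u=U_{\lambda,\xi}+\Psi+h,\qquad b_j(t):=m^{-1}\int h(\xi e_1+\lambda y,t)W_j(y)\,\rmd y,\qquad b:=b_0 .
\end{equation}
With $\chi=\eta\big((x-\xi e_1)/\sqrt t\big)$, the initial remainder is
\begin{equation}\label{h0}
h=g\,m\,\eta\Big(\frac{2y}{\ln t_0}\Big)Z_0(y)-(1-\chi)U_{\lambda,\xi}\quad\mbox{at } t=t_0 .
\end{equation}
Whenever $\lambda\sim\lambda_0$ and $|\xi|\le\lambda_0$, we have $|x-\xi e_1|\sim\sqrt t\la w\ra$ on the support of $1-\chi$, so that
\begin{equation}\label{tail}
(1-\chi)U_{\lambda,\xi}\lesssim m\eps\la w\ra^{-3}.
\end{equation}
On $|y|\le1$ the function \eqref{h0} equals $gmZ_0(y)$, so $b_1(t_0)=b_6(t_0)=0$. Moreover $b(t_0)=(1+o(1))g+o(1)$ as $t_0\to\infty$, and this is an affine function of $g$ that does not involve $q$. We may thus use $p=b(t_0)$ as a parameter in place of $g$. We let
\[
(p,q)\in\mathcal R:=[-B,B]\times[-t_0^\beta,t_0^\beta].
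\]
Then $|g|\le2B$, and so
\begin{equation}\label{h0-est}
|g_0|\lesssim Bt_0^{3-2\gamma_1},\qquad \|h(t_0)\|_\infty\lesssim B\,m(t_0).
\end{equation}

For $t>t_0$ we determine $\lambda$ and $\xi$ by the conditions $b_1=b_6=0$. Indeed $\lambda^{3/2}mb_j=G_j(t,\lambda,\xi)$, where
\[
G_j(t,\lambda,\xi)=\lambda^{-\frac72}\int(u-\Psi)(x,t)\,W_j\Big(\frac{x-\xi e_1}\lambda\Big)\rmd x-(U,W_j),\qquad j=1,6 .
\]
By the weak form of \eqref{eq}, $G_j$ is $C^1$ in $t$ up to $t_0$. Both $G_j$ and $\partial_tG_j$ are smooth in $(\lambda,\xi)$ and depend continuously on $(p,q)$. Inserting \eqref{decomp} gives
\begin{equation}\label{jac}
\lambda\partial_\xi G_j=(Z_1,W_j)+O(\lambda^{\frac32}\|h\|_\infty),\qquad
\lambda\partial_\lambda G_j=(Z_6,W_j)+O(\lambda^{\frac32}\|h\|_\infty).
\end{equation}
On the open set where this Jacobian is invertible, which contains the initial point, the equations $\frac{\rmd}{\rmd t}G_j(t,\lambda,\xi)=0$ form an ODE for $(\lambda,\xi)$. We let $(\lambda,\xi)$ be its maximal solution. It is $C^1$ in $t$, depends continuously on $(p,q)$, and satisfies $b_1\equiv b_6\equiv0$.

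The remainder solves
\begin{equation}\label{h-eq}
\partial_th-\Delta h=\lambda^{-2}\big[V(y)(h+\Psi)+m\alpha_1Z_1(y)+m\alpha_6Z_6(y)\big]+N,
\end{equation}
where
\[
\alpha_1=\frac{\dot\xi}{m\lambda^{1/2}},\qquad\alpha_6=\frac{\dot\lambda}{m\lambda^{1/2}},\qquad
N=|u|^{\frac43}u-U_{\lambda,\xi}^{\frac73}-\tfrac73U_{\lambda,\xi}^{\frac43}(\Psi+h).
\]

\section{Bootstrap assumptions and the unstable mode}\label{sec-boot}

\begin{definition}
Let $t_0\le T<\infty$. The solution is \emph{admissible} on $[t_0,T]$ if $u,\lambda,\xi$ are defined there and
\begin{equation}\label{boot}
\tfrac12\lambda_0\le\lambda\le2\lambda_0,\qquad|\xi|\le\lambda_0,\qquad\|h\|_\infty\le Km,\qquad|b|\le B .
\end{equation}
\end{definition}

Under \eqref{boot}, $u$ is bounded and the errors in \eqref{jac} are $O(K\eps^2)$. So $u,\lambda,\xi$ extend past any finite time up to which \eqref{boot} holds.

\textbf{From here to the end of Section \ref{sec-red}, the solution is admissible on $[t_0,T]$ and $t\in[t_0,T]$.} No constant depends on $T$, $p$ or $q$.

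By \eqref{boot} we have $\la y\ra\sim\la x/\lambda\ra\sim\la w/\eps\ra$. Hence
\begin{equation}\label{yw}
\la y\ra^{-1}\lesssim\eps|w|^{-1},\qquad\la w\ra\lesssim\la y\ra .
\end{equation}
Taylor's formula at $x=0$, with \eqref{Psi-est} and $a\le1+\sigma_-$, gives
\begin{equation}\label{taylor}
|\Psi-A_1m|\lesssim m\eps^a\la y\ra,\qquad
\big|\Psi-A_1m-c_\sharp A_2t^{-\frac{\gamma_2+1}2}(\xi+\lambda y_1)\big|\lesssim m\eps^{1+a}\la y\ra^2 .
\end{equation}
In particular
\begin{equation}\label{VPsi}
|V(y)\Psi|\lesssim m\la y\ra^{-3}.
\end{equation}
We need only one weight, namely
\[
\rho(x,t)=m\eps^a\,|w|^{-\frac23}\big(1+3|w|^2\big)^{-1}.
\]

\begin{lemma}\label{N-lem}
We have $t|N|\lesssim_Km\eps^{-1}$ and $t|N|\lesssim_K\rho+\eps^{2/3}|h|$.
\end{lemma}

\begin{proof}
Taylor's formula gives $|N|\lesssim U_{\lambda,\xi}^{1/3}(\Psi^2+h^2)+|\Psi|^{7/3}+|h|^{7/3}$. Since $U_{\lambda,\xi}^{1/3}\lesssim(tm)^{-1}\la y\ra^{-1}$, we obtain from \eqref{Psi-est} and \eqref{boot}
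\[
t|N|\lesssim_Km\eps^{2\sigma_-}\la y\ra^{-1}\la w\ra^{-3}+\la y\ra^{-1}|h|+m\eps^a\la w\ra^{-\frac72}+\eps^{\frac23}|h| .
\]
The first claim follows because $2\sigma_->-1$. For the second, use $\la y\ra^{-1}\le\la y\ra^{-2/3}\lesssim\eps^{2/3}|w|^{-2/3}$ and \eqref{a}. The first and third terms are then $O(\rho)$. The second term is $O_K(\rho)$ for $|w|\le1$ and $O(\eps^{2/3}|h|)$ for $|w|\ge1$.
\end{proof}

\begin{lemma}\label{rough}
We have $|\alpha_1|+|\alpha_6|\lesssim_K1$, and hence $|\dot\lambda|+|\dot\xi|\lesssim_K\lambda/t$. Moreover
\[
|\lambda^2\dot b-\mu b|\le C_0,
\]
where $C_0$ is independent of $B$ and $K$.
\end{lemma}

\begin{proof}
Put $\alpha_0=0$ and $|\alpha|=|\alpha_1|+|\alpha_6|$, so that $|\dot\lambda|+|\dot\xi|\sim|\alpha|\lambda/t$. We differentiate $b_j=\int h\,m^{-1}\lambda^{-5}W_j(y)\,\rmd x$ and use \eqref{h-eq}. In $\lambda^2\dot b_j$, the time derivative of the test function contributes $O_K(\eps^2(1+|\alpha|))$. The term $N$ contributes $O_K(\eps)$, by the first bound of Lemma \ref{N-lem}. Thus
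\[
\lambda^2\dot b_j=m^{-1}\int h\,LW_j\,\rmd y+m^{-1}\int V\Psi W_j\,\rmd y+\alpha_j+O_K\big(\eps+\eps^2|\alpha|\big).
\]
The second term on the right is $O(1)$ by \eqref{VPsi}. For $j=1,6$ the left side vanishes and the first term is $O(K)$, which gives $|\alpha|\lesssim_K1$. For $j=0$ the first term equals $\mu b$, and the last term is at most $1$ when $t_0$ is large.
\end{proof}

\section{The outer estimate}\label{sec-out}

\begin{lemma}\label{outer}
We have $|h|+t|N|\lesssim_K\rho$.
\end{lemma}

\begin{proof}
Write
\[
\rho=t^\nu|x|^{-\frac23}(t+3|x|^2)^{-1},\qquad \nu=\tfrac43-\tfrac{\gamma_1}2-a\big(\gamma_1-\tfrac32\big).
\]
Since $\frac32<\gamma_1<2$ and $0<a\le\frac23$, we have $0<\nu<1$. Let $\vartheta=3|x|^2/(t+3|x|^2)\in(0,1)$ for $x\ne0$. Direct differentiation gives
\begin{equation}\label{super}
\frac{(\partial_t-\Delta)\rho}{\rho}=\frac\nu t+\frac1{|x|^2}\Big(\frac{14}9+7\vartheta-8\vartheta^2\Big)\ge\frac\nu t+\frac5{9|x|^2}.
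\end{equation}

By \eqref{Zdecay}, \eqref{VPsi} and Lemma \ref{rough}, the bracket in \eqref{h-eq} is $O_K(m\la y\ra^{-3})$. By \eqref{yw},
\[
\lambda^{-2}m\la y\ra^{-3}\le\lambda^{-2}m\la y\ra^{-\frac83}\lesssim t^{-1}m\eps^{\frac23}|w|^{-\frac83}\lesssim\big(t^{-1}+|x|^{-2}\big)\rho .
\]
Together with Lemma \ref{N-lem}, this gives for large $t_0$
\begin{equation}\label{h-ineq}
|(\partial_t-\Delta)h|\le C_K\big(t^{-1}+|x|^{-2}\big)\rho+\frac{\nu}{2t}|h| .
\end{equation}
At time $t_0$ we have $|h|\lesssim B\rho$. This follows from \eqref{h0} and \eqref{tail}, because $mZ_0(y)\lesssim m\la y\ra^{-2/3}\la y\ra^{-2}\lesssim\rho$ by \eqref{yw}.

Let $v=\pm h-A\rho$, where $A$ is large in terms of $K$. Then $v\le0$ at $t=t_0$. By \eqref{super} and \eqref{h-ineq}, $(\partial_t-\Delta)v\le\frac\nu{2t}v$ wherever $v>0$. Uniformly on $[t_0,T]$, we have $v\to-\infty$ as $x\to0$ and $v\to0$ as $|x|\to\infty$. If $v$ were positive somewhere, $\rme^{-t}v$ would therefore have a positive maximum at a point with $x\ne0$ and $t>t_0$. At that point $(\partial_t-\Delta)v\ge v>0$, a contradiction. Hence $|h|\le A\rho$, and Lemma \ref{N-lem} gives the bound for $N$.
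\end{proof}

\section{The inner estimate}\label{sec-in}

The weight $\rho$ is singular at the origin, so Lemma \ref{outer} does not improve the bound on $\|h\|_\infty$. To do so we freeze $\lambda$ and $\xi$ on a time interval that is short compared with $t$, and apply Proposition \ref{linear}.

\begin{lemma}\label{inner}
We have $\|h\|_\infty\le C_1Bm$, where $C_1\ge1$ is independent of $B$ and $K$.
\end{lemma}

\begin{proof}
At $t=t_0$ this is \eqref{h0-est}. Fix $t_*\in(t_0,T]$, and let a subscript $*$ denote evaluation at $t_*$. Put
\[
\theta=\eps_*^a,\qquad t_-=\max\{t_0,(1-\theta)t_*\},\qquad
z=\frac{x-\xi_*e_1}{\lambda_*},\qquad s=\frac{t-t_-}{\lambda_*^2},\qquad S=\frac{t_*-t_-}{\lambda_*^2}.
\]
We work on $t_-\le t\le t_*$, that is, on $0\le s\le S$. There $m\sim m_*$ and $\eps\sim\eps_*$.

\textbf{Step 1: the free part.} Let
\[
\psi(t)=\rme^{(t-t_-)\Delta}h(t_-)+\int_{t_-}^t\rme^{(t-t')\Delta}N(t')\,\rmd t' .
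\]
We claim that
\begin{equation}\label{psi}
\|\psi(t)\|_\infty\lesssim Bm_*(S/s)^{\frac13}.
\end{equation}
Lemma \ref{outer} gives $|h|+t|N|\lesssim_Km_*\theta\,t_*^{1/3}|x|^{-2/3}$. By scaling, $\|\rme^{\tau\Delta}|x|^{-2/3}\|_\infty=C\tau^{-1/3}$. So the integral in $\psi$ is $O_K(m_*\theta)$. If $t_-=t_0$, the first term of $\psi$ is $O(Bm_*)$ by \eqref{h0-est}. Otherwise $t_*-t_-=\theta t_*$, and the first term is bounded by
\[
C_Km_*\theta\Big(\frac{t_*}{t-t_-}\Big)^{\frac13}=C_K\theta^{\frac23}m_*(S/s)^{\frac13}.
\]
Since $C_K\theta^{2/3}\le1$ for large $t_0$, the claim follows.

\textbf{Step 2: the rest.} Let $\phi(z,s)=m_*^{-1}(h-\psi)(x,t)$. By \eqref{h-eq},
\[
\partial_s\phi=L\phi+c_1(s)Z_1(z)+c_6(s)Z_6(z)+F,\qquad\phi(\cdot,0)=0,
\]
where $c_j=\lambda_*^2m\alpha_j/(\lambda^2m_*)=O_K(1)$ and
\[
F=\frac1{m_*}\Big[V(z)\psi+\frac{\lambda_*^2}{\lambda^2}V(y)\Psi+\Big(\frac{\lambda_*^2}{\lambda^2}V(y)-V(z)\Big)h\Big]+\sum_{j=1,6}c_j\big(Z_j(y)-Z_j(z)\big).
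\]
Lemma \ref{rough} gives $|\lambda-\lambda_*|+|\xi-\xi_*|\lesssim_K\theta\lambda_*$, so $|y-z|\lesssim_K\theta\la z\ra$. By the mean value theorem, the term containing $h$ and the final sum are $O_K(\theta\la z\ra^{-3})$. With \eqref{VPsi} and \eqref{psi}, we get for large $t_0$
\[
|F|\lesssim B(S/s)^{\frac13}\la z\ra^{-3}.
\]
Now $\la z\ra^{-3}\in L^2(\R^5)$, and $\Pi\rme^{sL}Z_j=\Pi Z_j=0$ for $j=1,6$. Duhamel's formula and Proposition \ref{linear} yield
\[
\|\Pi\phi(S)\|_\infty\lesssim B\int_0^S\la S-s\ra^{-\frac54}(S/s)^{\frac13}\,\rmd s\lesssim B .
\]
The last bound is uniform in $S$. Indeed, the part $s<S/2$ of the integral is $O(S\la S\ra^{-5/4})$, and the part $s>S/2$ is $O(1)$.

At $t=t_*$ the variables $y$ and $z$ coincide, and $b_1=b_6=0$. Hence, as functions of $z$,
\[
m_*^{-1}h=b\,Z_0+\Pi\phi(S)+m_*^{-1}\Pi\psi .
\]
Each of the three terms is $O(B)$ in $L^\infty$.
\end{proof}

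\section{Reduced equations for $\lambda$ and $\xi$}\label{sec-red}

By \eqref{a} we can fix $\kappa>0$ such that
\[
\kappa\le(a-\sigma_+)\big(\gamma_1-\tfrac32\big),\qquad\kappa<1-\tfrac{\gamma_1}2,\qquad\mbox{and }\kappa<\beta\mbox{ in case }\beta>0 .
\]
Then $\eps^a\le t^{-\kappa}$ and $\eps^{2+a}t^{1/2}=\eps^{a-\sigma}t^\beta\le t^{\beta-\kappa}$.

\begin{lemma}\label{laws}
Let $d=\xi-\xi_0$. For $t,t'\in[t_0,T]$,
\begin{equation}\label{law}
\Big|\frac{\lambda(t)}{\lambda_0(t)}-1\Big|\lesssim_Kt^{-\kappa},\qquad|d(t)-d(t')|\lesssim_Kt^{\beta-\kappa}+(t')^{\beta-\kappa}.
\end{equation}
In particular, the two inequalities for $\lambda$ and the inequality for $\xi$ in \eqref{boot} are strict.
\end{lemma}

\begin{proof}
Let $Y_6=\lambda^{-3}Z_6(y)$ and $Y_1=\lambda^{-5/2}Z_1(y)$. Both are annihilated by $\Delta_x+\lambda^{-2}V(y)$. By \eqref{Zdecay} and Lemma \ref{rough},
\[
|Y_6|+t|\partial_tY_6|\lesssim_K|x|^{-3},\qquad|Y_1|+t|\partial_tY_1|\lesssim_K\lambda^{\frac32}|x|^{-4}.
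\]
For $k=3,4$, the function $|w|^{-k-2/3}\la w\ra^{-2}$ is integrable on $\R^5$, so $\int\rho|x|^{-k}\rmd x\sim m\eps^at^{(5-k)/2}$. Set
\[
I_j=\int hY_j\,\rmd x,\qquad R_j=\int(h\,\partial_tY_j+NY_j)\,\rmd x .
\]
Lemma \ref{outer} then gives
\begin{equation}\label{IR}
|I_6|+t|R_6|\lesssim_Kmt^{1-\kappa},\qquad|I_1|+t|R_1|\lesssim_K\eps^{2+a}t^{\frac12}\le t^{\beta-\kappa}.
\end{equation}

We test \eqref{h-eq} with $Y_j\,\eta(x/r)$ and let $r\to\infty$. The terms in which derivatives fall on the cut-off tend to zero, because $|h|\lesssim_K\rho$. Since $(Z_1,Z_6)=0$, the result is
\begin{align}
\dot I_6&=\|Z_6\|_2^2\,\lambda^{-\frac12}\dot\lambda+\int V\Psi Z_6\,\rmd y+R_6,\label{I6}\\
\dot I_1&=\|Z_1\|_2^2\,\dot\xi+\lambda^{\frac12}\int V\Psi Z_1\,\rmd y+R_1.\label{I1}
\end{align}
The functions $\la y\ra VZ_6$ and $\la y\ra^2VZ_1$ are integrable. So \eqref{taylor} and \eqref{ints} give
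\[
\int V\Psi Z_6\,\rmd y=-\tfrac32A_1Mm+O(m\eps^a),\qquad
\int V\Psi Z_1\,\rmd y=-c_\sharp A_2M\lambda\,t^{-\frac{\gamma_2+1}2}+O(m\eps^{1+a}).
\]

By the definition of $D$, we have $\|Z_6\|_2^2\lambda_0^{-1/2}\dot\lambda_0=\frac32A_1Mm$. Thus \eqref{I6} becomes
\[
\frac{\rmd}{\rmd t}\Big[2\|Z_6\|_2^2\big(\lambda^{\frac12}-\lambda_0^{\frac12}\big)-I_6\Big]=O_K\big(t^{-\frac{\gamma_1}2-\kappa}\big).
\]
We integrate from $t_0$, where $\lambda=\lambda_0$, and use \eqref{IR} and $\kappa<1-\frac{\gamma_1}2$. This gives $|\lambda^{1/2}-\lambda_0^{1/2}|\lesssim_Kt^{-\kappa}\lambda_0^{1/2}$, which proves the first estimate in \eqref{law}.

By the definition of $E$, we have $\|Z_1\|_2^2\dot\xi_0=c_\sharp A_2M\lambda_0^{3/2}t^{-(\gamma_2+1)/2}=O(t^{\beta-1})$. Also $\lambda^{1/2}m\eps^{1+a}\sim\eps^{2+a}t^{-1/2}$. With the estimate just proved for $\lambda$, equation \eqref{I1} becomes
\[
\frac{\rmd}{\rmd t}\Big[\|Z_1\|_2^2\,d-I_1\Big]=O_K\big(t^{\beta-\kappa-1}\big).
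\]
Since $\beta-\kappa\ne0$, integrating between $t$ and $t'$ and using \eqref{IR} proves the second estimate.

Finally, $d(t_0)=q$, so $|\xi|\lesssim_Kt^\beta\ln t+t_0^\beta$. As $t^\beta\ln t=o(\lambda_0)$ and $\lambda_0$ is increasing, this gives $|\xi|\le\lambda_0/2$ for large $t_0$. The inequalities for $\lambda$ are strict by \eqref{law}.
\end{proof}

\section{Completion of construction}\label{sec-end}

\subsection{Proof of Theorem \ref{main}}
With $C_0$ and $C_1$ from Lemmas \ref{rough} and \ref{inner}, fix
\[
B=1+C_0/\mu,\qquad K=2C_1B,
\]
and let $t_0$ be large. By \eqref{h0-est}, the bounds \eqref{boot} hold at $t_0$ for every $(p,q)\in\mathcal R$. Let $T^*=T^*(p,q)\in[t_0,\infty]$ be the supremum of the times $T$ such that the solution is admissible on $[t_0,T]$.

\textbf{Step 1: the exit time is continuous.} On any interval of admissibility, Lemmas \ref{inner} and \ref{laws} show that all inequalities in \eqref{boot} are strict, except possibly $|b|\le B$. By Lemma \ref{rough}, $b\dot b>0$ whenever $|b|=B$. Therefore $|b|<B$ on $[t_0,T^*)$. If $T^*<\infty$, the solution extends past $T^*$, we have $|b(T^*)|=B$, and $|b|>B$ immediately after $T^*$.

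Strict inequalities on a compact time interval survive small changes of $(p,q)$. Applied before $T^*$, this shows that $T^*$ is lower semicontinuous. Applied to $|b|>B$ after $T^*$, it shows that $T^*$ is upper semicontinuous. So $T^*:\mathcal R\to[t_0,\infty]$ is continuous. If $p=\pm B$, then $T^*=t_0$.

\textbf{Step 2: choice of $(p,q)$.} Define two functions on $\mathcal R$ by
\[
\mathcal F_1=\begin{cases}b(T^*)/T^*&\mbox{if }T^*<\infty,\\0&\mbox{if }T^*=\infty,\end{cases}
\qquad
\mathcal F_2=\begin{cases}q&\mbox{if }\beta>0,\\ \displaystyle\lim_{\tau\to\infty}d(\min\{T^*,\tau\})&\mbox{if }\beta\le0.\end{cases}
\]
The function $\mathcal F_1$ is continuous because $|b|\le B$. It vanishes only if $T^*=\infty$, and it equals $\pm B/t_0$ on the sides $p=\pm B$.

If $\beta\le0$, then \eqref{law} shows that the limit defining $\mathcal F_2$ exists uniformly on $\mathcal R$, and that $|\mathcal F_2-q|\lesssim t_0^{\beta-\kappa}$. So for every $\beta$, the function $\mathcal F_2$ is continuous, and $\pm\mathcal F_2>0$ on the sides $q=\pm t_0^\beta$.

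The Poincar\'e--Miranda theorem \cite{Ku} states that two continuous functions on a rectangle with these signs on the two pairs of opposite sides have a common zero. Fix such a point $(p,q)$.

\textbf{Step 3: conclusion.} Since $\mathcal F_1=0$, the solution is global and admissible on every interval $[t_0,T]$. It takes values in $X$, which is (i). Its initial value is \eqref{data}, with $g_0$ bounded as in \eqref{h0-est}.

Since $\mathcal F_2=0$, we have $d(t_0)=0$ if $\beta>0$, and $d(t)\to0$ as $t\to\infty$ if $\beta\le0$. In \eqref{law}, take $t'=t_0$ in the first case and let $t'\to\infty$ in the second. In both cases $|\xi-\xi_0|\lesssim t^{\beta-\kappa}$. Together with the estimate for $\lambda$ in \eqref{law}, this is (ii).

Finally, \eqref{form} holds with the continuous function $h_{\rm error}=h+(1-\chi)U_{\lambda,\xi}$. Lemma \ref{inner} for $|w|\le1$ and Lemma \ref{outer} for $|w|\ge1$ give $|h|\lesssim m\la w\ra^{-8/3}$. With \eqref{tail}, this proves (iii). \qed

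\subsection{Proof of Corollary \ref{cor}}
We have $\lambda^{3/2}u=U(y)+\lambda^{3/2}(\Psi+h)$. The last term is $O(\eps^{2+\sigma_-})$ everywhere, and it is $O(\eps^2)$ on $|y|\le1$ by \eqref{taylor}. So $u(\cdot,t)$ attains its maximum, and only at points with $|y|\le1$. At such a point, comparison with the value at $y=0$ gives $|y|^2\lesssim U(0)-U(y)\lesssim\eps^2$. Hence
\[
|x_u-\xi e_1|\lesssim\eps^2t^{\frac12},\qquad|x_u|\lesssim\eps t^{\frac12}.
\]
Since $|\xi|\gtrsim t^\beta=\eps^{2+\sigma}t^{1/2}$, the first bound gives the inequality in (ii) when $\sigma<0$. If also $\beta\ge0$, then $|\xi|\to\infty$, and so $|x_u|\to\infty$.

The function $\Psi(\cdot,t)\in X$ is positive at the origin, so it attains its maximum. From $\nabla\Psi(x_\Psi,t)=0$ and \eqref{Psi-est} we get
\[
m\eps^\sigma t^{-\frac12}\sim|\nabla\Psi(0,t)|\lesssim m\eps^{\sigma_-}t^{-1}|x_\Psi| .
\]
Thus $|x_\Psi|\gtrsim\eps^{\sigma_+}t^{1/2}\ge\eps^{2/3}t^{1/2}$. Therefore $|x_u|\lesssim\eps^{1/3}|x_\Psi|$, which is (i). \qed

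\section{Linear theory}\label{sec-lin}

This section uses only \eqref{Zdecay}, (S1), (S2) and the definition of $\Pi$. We first prove an elliptic inequality, and then apply it to the semigroup.

\begin{lemma}\label{elliptic}
There is a constant $C_2$ with the following property. If $\phi\in\bigcap_kH^k(\R^5)$ is even and $(\phi,Z_0)=0$, then for all $r>0$
\[
\|\Pi\phi\|_\infty\le C_2\big(r^2\|\Pi L\phi\|_\infty+r^{-\frac12}\|L\phi\|_2\big).
\]
\end{lemma}

\begin{proof}
Define
\[
\mathcal P(f)=\sup_{x\in\R^5}\int|x-y|^{-3}|f(y)|\,\rmd y ,
\]
so that $\|(-\Delta)^{-1}f\|_\infty\lesssim\mathcal P(f)$. Splitting the integral at $|x-y|=r$ and applying the Cauchy--Schwarz inequality to the outer part gives
\begin{equation}\label{P}
\mathcal P(f)\lesssim r^2\|f\|_\infty+r^{-\frac12}\|f\|_2 .
\end{equation}

Consider the operator $\mathcal Kv=(-\Delta)^{-1}(Vv)$ on $X$. It satisfies $\la y\ra^2|\mathcal Kv|+|\nabla\mathcal Kv|\lesssim\|v\|_\infty$, so it is compact by the Arzel\`a--Ascoli theorem. If $v=\mathcal Kv$, then $Lv=0$, and $v\in\dot H^1$ because $Vv\in L^{10/7}$. By (S2) and evenness, $v$ is then a combination of $Z_1$ and $Z_6$. Thus $\Pi$ vanishes on $\ker(I-\mathcal K)$. Since $I-\mathcal K$ has closed range,
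\begin{equation}\label{fred}
\|\Pi\phi\|_\infty\lesssim\operatorname{dist}_X\big(\phi,\ker(I-\mathcal K)\big)\lesssim\|\phi-\mathcal K\phi\|_\infty=\|(-\Delta)^{-1}L\phi\|_\infty\lesssim\mathcal P(L\phi).
\end{equation}

The function $f=L\phi$ is orthogonal to $Z_0,Z_1,Z_6$, and $f-\Pi f$ lies in their span. Therefore
\[
f=\Pi f-\sum_{j\in\{0,1,6\}}\frac{(\Pi f,Z_j)}{\|Z_j\|_2^2}Z_j .
\]
Since $|Z_j|\lesssim|y|^{-3}$, we have $|(\Pi f,Z_j)|\lesssim\mathcal P(\Pi f)$. Also $\mathcal P(Z_j)<\infty$ by \eqref{P}. Hence $\mathcal P(f)\lesssim\mathcal P(\Pi f)$. We conclude by combining this with \eqref{fred}, with \eqref{P} applied to $\Pi f$, and with $\|\Pi f\|_2\lesssim\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let
\[
\Gamma(s)=\sup\big\{\|\Pi\rme^{sL}F\|_\infty: F\mbox{ even},\ \|F\|_2\le1\big\}.
\]
Since $0\le V\le35$, we have $|\rme^{sL}F|\le\rme^{35s}\rme^{s\Delta}|F|$. This proves the proposition for $s\le1$, and it shows that
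\begin{equation}\label{short}
s^{\frac54}\Gamma(s)\lesssim\rme^{35s}\quad\mbox{for all } s>0.
\end{equation}
It remains to bound $s^{5/4}\Gamma(s)$ uniformly in $s$.

As $\Pi\rme^{sL}Z_0=0$, we may restrict the supremum to $F$ orthogonal to $Z_0$. For such $F$, the function $\phi=\rme^{sL}F$ lies in the domain of every power of $L$, hence in every $H^k$. It is even and orthogonal to $Z_0$. Write $L\phi=\rme^{sL/2}\tilde F$ with $\tilde F=L\rme^{sL/2}F$. By (S1) and the spectral theorem, $\|L\phi\|_2\le\|\tilde F\|_2\le s^{-1}$. Consequently $\|\Pi L\phi\|_\infty\le s^{-1}\Gamma(s/2)$, and Lemma \ref{elliptic} gives
\[
\Gamma(s)\le C_2\big(r^2s^{-1}\Gamma(s/2)+r^{-\frac12}s^{-1}\big).
\]
Choose $r^2=s/(8C_2)$. Since $2^{5/4}/8<\frac12$, we obtain
\[
s^{\frac54}\Gamma(s)\le\tfrac12\,(s/2)^{\frac54}\Gamma(s/2)+C .
\]
Iterating this inequality until the argument is at most $1$, and then using \eqref{short}, we find $s^{5/4}\Gamma(s)\lesssim1$.
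\end{proof}

\end{document}
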